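\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\calo}{\mathcal O}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\title{Symplectic singularities along their leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

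\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

A symplectic variety $X$ in the sense of A. Beauville \cite{B} is a
finite union of symplectic leaves. D. Kaledin proved this together with
two facts about the shape of $X$ at a point of a leaf. The formal
completion of $X$ at such a point is the product of the leaf and a
transversal slice \cite[Theorem 2.3]{K}, and the slice carries a
$\gm$-action which rescales its symplectic form \cite[Theorem 2.4]{K}.

The second fact has since been sharpened. Y. Namikawa and Y. Odaka
\cite{NO} under a smoothability assumption, and C. Xu and Z. Zhuang
\cite{XZ} in general, showed that the weights can be taken positive.
Thus the slice is a cone, both formally and analytically. Odaka
\cite{O} then showed that this cone is hyperk\"ahler. All these results
describe a neighborhood of one point. Right after stating his two
theorems, Kaledin raises the question of how far the product
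decomposition can be made global. This question is our subject.

\bigskip

We attach to every leaf $S \subset X$ a principal bundle $P$ over $S$,
whose group is the group of graded symplectic automorphisms of the
transversal cone, and we prove three theorems.

The first is a tubular neighborhood theorem (Theorem~\ref{tube}). Near
any Stein open subset $U \subset S$, however large, $X$ is
symplectomorphic to the cone bundle associated with $P$, equipped with
an explicit form. The same holds algebraically for the formal
neighborhood of any affine open $U \subset S$. In particular, there is
one $\gm$-action with positive weights along all of $U$. The product
decomposition extends over $U$ exactly when $P$ is trivial on $U$, and
for Stein $U$ this is a topological condition. For a small ball $U$ one
recovers the known local statements, which we use as input.

The second theorem says that in the real-analytic category, the same
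normal form holds along the entire leaf, with no assumptions
(Theorem~\ref{real}).

The third treats an entire leaf in a projective variety
(Theorem~\ref{proj}). Here the product decomposition extends along a
finite cover of $S$ if and only if $X$ itself, after a quasi-\'etale
cover, is a product with one factor covering the closure of $S$. If
$\pi_1(S)$ is finite, a $\gm$-action along $S$, or just a formal
retraction onto $S$, already forces this splitting. We do not know
whether finiteness of $\pi_1(S)$ is needed for this last assertion.

\bigskip

Section~\ref{gen} recalls the local theory and constructs $P$.
Section~\ref{nbd} contains the statements and the proofs of the first
two theorems. The third is proved in Sections~\ref{glob} and~\ref{ret}.
Its main step is a Poisson computation which shows that a leaf has the
smallest volume allowed by the hyperk\"ahler Wirtinger inequality.

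\subsection*{Acknowledgements.}
Several ideas are borrowed from the smooth theory. The model form is
S. Sternberg's minimal coupling \cite{St}, which R. Sjamaar and
E. Lerman used to describe neighborhoods of strata in reductions by
compact groups \cite{SL}. Linearization by Euler-like vector fields is
due to H. Bursztyn, H. Lima and E. Meinrenken \cite{BLM}; see \cite{LM}
for the weighted version. The Wirtinger inequality and its use for
families of subvarieties of hyperk\"ahler manifolds are due to
M. Verbitsky \cite{V1,V2}. The connection defined by a retraction is
Yu. Vorobjev's \cite{Vo}. The closest relative of Theorem~\ref{proj}
that we know is the splitting theorem for smooth Poisson manifolds in
\cite{DPPT}.

\section{Generalities on leaves and cones.}\label{gen}

We work over $\C$. A {\em symplectic variety} is a normal variety $X$
with a symplectic form $\Omega$ on $X_\reg$ which extends to a regular
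form on a resolution. Forms and vector fields on a normal variety are
understood to be reflexive, that is, given on the smooth locus. We write
$\Theta$ for the Poisson bivector and $H_f$ for the Hamiltonian vector
field of a function $f$. We rely on the following two theorems.

\begin{theorem}[{\cite[Theorems 2.3, 2.5, Lemmas 2.7, 2.9, Proposition 3.1]{K}}]\label{kal}
Let $X$ be a symplectic variety.
\begin{enumerate}
\item $X$ is a finite union of smooth connected symplectic leaves
$(S,\Omega_S)$. Their closures are the components of the iterated
singular loci, so every local vector field (algebraic, analytic or
formal) is tangent to them. The normalization of $\ol S$ is a symplectic
variety.
\item For $x \in S$, the completion $\wh X_x$ is the Poisson product of
$\wh S_x$ and a transversal slice, and $\Omega$ is exact on $\wh X_x$.
\item On the canonical resolution $\rho:\wt X \to X$, the class of
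$\Omega$ is $\rho^*a$ for some $a \in H^2(X,\C)$. If $M \to \wt X$ is a
map from a smooth variety whose image dominates $\ol S$, then $\Omega$
and $\Omega_S$ have the same pullback to $M$.
\end{enumerate}
\end{theorem}

(The last sentence is Step 2 in the proof of \cite[Theorem 2.5]{K}.)

\begin{theorem}[{\cite[Theorem 6.2]{XZ}}]\label{xz}
The completion of a symplectic variety at a point is isomorphic to the
completion at the vertex of a K-semistable Fano cone $(C,\xi)$. The cone
has a symplectic form $\sigma$ which is an eigenvector for the torus
$\TT$ generated by the Reeb vector $\xi$.
\end{theorem}

Thus $C = \Spec R$, and $\xi$ grades $R$ by non-negative real numbers,
with $\C$ in weight $0$. Distinct characters of $\TT$ have distinct
$\xi$-weights. We need just one consequence of K-semistability:
\begin{itemize}
\item[($*$)] every automorphism of the completion $\wh R$ preserves the
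filtration by $\xi$-weight.
\end{itemize}
Indeed, the valuation given by $\xi$ minimizes the normalized volume
\cite{LX}, the minimizer is unique up to scaling \cite{XZ1}, and log
discrepancies and volumes of valuations depend only on the completion
\cite{JM}.

Fix a leaf $S \subset X$ of dimension $2m$ and codimension $2n > 0$. When
studying neighborhoods of $S$ we remove $\ol S \setminus S$ from $X$, so
that $S$ is closed.

\begin{lemma}\label{cone}
There is an affine symplectic variety $C = \Spec R$, where
$R = \bigoplus_{k \geq 0}R_k$ is graded by integers, $R_0 = \C$, and the
form $\sigma$ has weight $l > 0$, such that:
\begin{enumerate}
\item for every $x \in S$, the pointed varieties $(X,x)$ and
$(\A^{2m} \times C,0)$ have a common \'etale neighborhood;
\item $R$ has no non-zero derivations of negative weight;
\item every automorphism of $\wh R[[s_1,\dots,s_{2m}]]$ preserves the
ideal generated by $R_{\geq k}$, for every $k$.
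\end{enumerate}
\end{lemma}

\begin{proof}
Take $x \in S$ and functions $f_1,\dots,f_{2m}$ near $x$ which restrict
to coordinates on $S$ centered at $x$. Let $\Sigma$ be their zero scheme.
By Theorem~\ref{kal}(ii) and the inverse function theorem,
$\wh X_x \cong \wh\A^{2m} \times \wh\Sigma_x$, with the first projection
given by the $f_i$. Hence near $x$ the scheme $\Sigma$ has rational
Gorenstein singularities, and $\Sigma_\reg = \Sigma \cap X_\reg$. The
matrix $\{f_i,f_j\}$ is invertible near $x$, so $\Omega$ is
non-degenerate on $\Sigma_\reg$. By \cite{N1}, $\Sigma$ is a symplectic
variety near $x$. Let $(C,\xi)$ be given by Theorem~\ref{xz} for
$(\Sigma,x)$.

Artin approximation \cite[Corollary 2.6]{A} gives (i) at $x$. It follows
that the isomorphism class of $\wh X_x$ is locally constant on $S$. So
the same $C$ works at all points of $S$.

Every derivation of $R$ extends to $\wh X_x$ and is tangent to $S$, so it
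vanishes at the vertex. A non-zero homogeneous derivation of negative
$\xi$-weight would be locally nilpotent, and its exponential would
contradict ($*$). Hence the $\TT$-weight of a homogeneous derivation is
either zero or positive on $\xi$. The algebra $R$ and its module of
derivations are finitely generated. So a rational vector close to $\xi$,
after clearing denominators, gives a positive grading which satisfies
(ii). The weight of $\sigma^n$ is the log discrepancy of the associated
valuation, whence $l > 0$.

To prove (iii), first take an automorphism of $\wh R$. By ($*$), it is
the product of an automorphism commuting with $\TT$ and one which acts
trivially on the graded pieces of the $\xi$-filtration. The latter is the
exponential of a derivation. By (ii), both factors preserve the new
filtration.

Now let $g$ be an automorphism of $\wh R[[s]]$. The ideal generated by
$R_{>0}$ is the largest proper ideal stable under all derivations, so $g$
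preserves it. Therefore the map which fixes $\wh R$ and sends $s_i$ to
$g(s_i)$ is an automorphism, and it clearly preserves our ideals. So we
may assume that $g(s_i) = s_i$. By the previous paragraph we may also
assume that $g$ is the identity modulo $(s)$. Then
$g = \exp\sum_{\alpha \neq 0}s^\alpha\delta_\alpha$ for some derivations
$\delta_\alpha$ of $\wh R$, and (ii) applies again.
\end{proof}

Fix such a cone $C$. By a {\em chart} we mean a local identification of
$(X,S)$ with $(\A^{2m} \times C,\A^{2m} \times 0)$; it may be \'etale,
analytic, or formal along $S$. In a chart every function, form or vector
field $T$ has an expansion $T = \sum T_k$ by weights, the coordinates on
$\A^{2m}$ having weight $0$. Its {\em order} is the least $k$ with
$T_k \neq 0$. The words {\em fiber} and {\em vertical} refer to the
projection to $\A^{2m}$.

By Lemma~\ref{cone}(iii), the ideal $I_k$ of functions of order $\geq k$
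does not depend on the chart. By descent we get coherent ideals
$I_k \subset \calo_X$, where $I_1$ is the ideal of $S$. Set
$$
\gr\calo_X = \bigoplus_k I_k/I_{k+1}, \qquad N = \Spec_S \gr\calo_X.
$$
Then $N \to S$ is an \'etale locally trivial bundle with fiber $C$. We
identify $S$ with its section of vertices.

\begin{defn}
A closed $2$-form in a chart is {\em admissible} if its expansion is
$\Omega_S + \omega_l + \omega_{l+1} + \cdots$, and $\omega_l$ is
non-degenerate on the smooth locus of every fiber.
\end{defn}

\begin{lemma}\label{adm}
In every chart, $\Omega$ is admissible. Every admissible form is
non-degenerate on the smooth locus of a neighborhood of $S$.
\end{lemma}

\begin{proof}
Contraction with $\sigma$ identifies vector fields of weight $k$ on $C$
with $1$-forms of weight $k+l$. So by Lemma~\ref{cone}(ii), homogeneous
$1$-forms and non-constant homogeneous functions on $C$ have weight
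$\geq l$. A $1$-form in a chart is therefore a form pulled back from $S$
plus a form of order $\geq l$. Since $\Omega$ is formally exact, we get
$\Omega = \Omega_0 + \Omega_l + \cdots$ with $\Omega_0$ pulled back from
$S$. For a function $f$ pulled back from $S$, the weight $0$ part of the
equation $\iota_{H_f}\Omega = df$ shows that $\Omega_0 = \Omega_S$.

The canonical sheaf is generated by
$ds_1 \wedge \dots \wedge ds_{2m} \wedge \sigma^n$, which has weight $nl$.
For any form $\omega = \Omega_S + \omega_l + \cdots$, the component of
weight $nl$ in $\omega^{m+n}$ is
$\binom{m+n}{n}\Omega_S^m \wedge \omega_l^n$. On each fiber, $\omega_l^n$
is a constant multiple of $\sigma^n$. Hence $\omega^{m+n}$ is a generator
along $S$ exactly when $\omega_l$ is non-degenerate on the fibers. This
gives both claims.
\end{proof}

\begin{lemma}\label{ord}
Let $\omega$ be admissible, and let $v$ be a vector field such that
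$\beta = \iota_v\omega$ has order $\geq k$. Then $v$ has order
$\geq k-l$, the field $v_{k-l}$ is vertical, and
$\iota_{v_{k-l}}\omega_l = \beta_k$ on every fiber.
\end{lemma}

\begin{proof}
Suppose that $v$ has order $\geq j$, where $j \leq k-l$. Then
$0 = \beta_j = \iota_{v_j}\Omega_S$, so $v_j$ is vertical. Next,
$\beta_{j+l} = \iota_{v_j}\omega_l + \iota_{v_{j+l}}\Omega_S$, and the
last term vanishes on the fibers. For $j < k-l$ this forces $v_j = 0$,
and for $j = k-l$ it is the required formula.
\end{proof}

Applying this to $H_f$ for $f \in I_j$, we find that
$\{I_j,I_k\} \subset I_{j+k-l}$. The induced bracket on $\gr\calo_X$ is
$\calo_S$-linear, and in any chart it is the fiberwise bracket defined by
$\Omega_l$. Thus the fibers of $N$ carry canonical symplectic forms of
weight $l$. Let $G$ be the linear algebraic group of graded automorphisms
of $C$ which preserve $\sigma$.

\begin{lemma}
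The graded symplectic isomorphisms from $C$ to the fibers of $N$ form an
algebraic principal $G$-bundle $P \to S$, and $N = P \times_G C$.
\end{lemma}

\begin{proof}
We follow Namikawa \cite{N2}. The symplectic forms of weight $l$ on $C$
form a Zariski open subset $W$ of the finite-dimensional space of closed
$2$-forms of weight $l$. Every such closed form is exact, so for any
$\sigma' \in W$ it equals $L_v\sigma'$ for a vector field $v$ of weight
$0$. Hence all orbits of the group $G'$ of graded automorphisms of $C$
are open in $W$. As $W$ is connected, $W = G'/G$. The fiberwise forms
therefore reduce the structure group of $N$ from $G'$ to $G$.
\end{proof}

Let $e_0$ be the Euler vector field of the grading, on $C$ or on $N$. The
form $\theta = \iota_{e_0}\sigma/l$ on $C$ is $G$-invariant, and
$d\theta = \sigma$.

\begin{defn}
For a connection $\nabla$ on $P$, let $\theta_\nabla$ be the $1$-form on
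$N$ which equals $\theta$ on the fibers and vanishes on horizontal
vectors. The {\em coupling form} is
$\Omega_\nabla = \Omega_S + d\theta_\nabla$.
\end{defn}

The map $v \mapsto \theta(v)$ identifies the Lie algebra of $G$ with
$R_l$, since $d(\theta(v)) = -\iota_v\sigma$. In a chart, the $1$-forms
of weight $l$ which vanish on the fibers are the sections of
$\Omega^1_S \otimes R_l$. It follows that $\nabla \mapsto \theta_\nabla$
is a bijection from holomorphic (or algebraic) connections onto
holomorphic (or algebraic) $1$-forms of weight $l$ which restrict to
$\theta$ on the fibers. For such $\nabla$ the form $\Omega_\nabla$ is
admissible.

\section{Neighborhoods of leaves.}\label{nbd}

\subsection{Statements.}

Let $X$ be any symplectic variety and $S$ any leaf of positive
codimension, with $C$, $l$, $P$ and $N$ as above. Recall that a principal
bundle over a Stein manifold, or over a smooth affine variety, always has
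a connection.

\begin{theorem}\label{tube}
Let $U \subset S$ be a Stein open subset, and let $\nabla$ be any
holomorphic connection on $P|_U$. Then there is a biholomorphism $\psi$
from a neighborhood of $U$ in $N$ onto a neighborhood of $U$ in $X$ which
is the identity on $U$ and satisfies
$$
\psi^*\Omega = \Omega_\nabla.
$$
If $U \subset S$ is an affine Zariski open subset and $\nabla$ is
algebraic, the same holds for the algebraic formal completions of $N$ and
$X$ along $U$.
\end{theorem}

In particular, $\gm$ acts on the germ of $X$ along $U$, with fixed locus
$U$ and positive transversal weights. If $r$ is the resulting retraction
onto $U$, then
$$
\lambda^*\Omega = r^*\Omega_S + \lambda^l(\Omega - r^*\Omega_S),
\qquad \lambda \in \gm.
$$
For a closed leaf in an affine variety, one can take $U = S$.

\begin{corr}\label{oka}
In either setting of Theorem~\ref{tube}, the germ of $X$ along $U$ is the
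Poisson product of $U$ and a transversal slice if and only if $P|_U$ is
trivial. For Stein $U$, this holds if and only if $P|_U$ is topologically
trivial.
\end{corr}

\begin{theorem}\label{real}
The bundle $P$ has a real-analytic connection. For every such connection
$\nabla$, there is a real-analytic isomorphism $\psi$ from a neighborhood
of $S$ in $N$ onto a neighborhood of $S$ in $X$ which is the identity on
$S$ and satisfies
$\psi^*\operatorname{Re}\Omega = \operatorname{Re}\Omega_\nabla$.
\end{theorem}

A finite surjective map of normal varieties is {\em quasi-\'etale} if it
is \'etale in codimension $1$. A finite \'etale cover $S' \to S$ extends
uniquely to an \'etale cover $\wh X_{S'}$ of the formal completion
$\wh X_S$. Let $\wh C$ be the completion of $C$ at the vertex.

\begin{theorem}\label{proj}
Assume that $X$ is projective. Then the following are equivalent.
\begin{enumerate}
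\item For some finite \'etale cover $S' \to S$, the formal scheme
$\wh X_{S'}$ is isomorphic to $S' \times \wh C$.
\item There are projective symplectic varieties $Y$ and $Z$, a point
$z \in Z$, and a quasi-\'etale Poisson map $Y \times Z \to X$ which sends
$Y \times \{z\}$ onto $\ol S$ and is \'etale at the points of
$Y \times \{z\}$ lying over $S$.
\end{enumerate}
They imply the following two conditions, and if $\pi_1(S)$ is finite, all
four are equivalent.
\begin{enumerate}
\setcounter{enumi}{2}
\item The formal conclusion of Theorem~\ref{tube} holds for $U = S$ and
some algebraic connection $\nabla$ on $P$.
\item There is a retraction of formal schemes $\wh X_S \to S$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $X$ is irreducible symplectic in the sense of \cite{GGK}, no
quasi-\'etale cover of $X$ is a non-trivial product. So (i) fails for
every singular leaf of positive dimension. For the symmetric square of a
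K3 surface, all four conditions fail along the diagonal: this variety has
only one $2$-form up to scaling, and its only non-trivial quasi-\'etale
cover is branched there. By contrast, a compact leaf with finite
fundamental group in a compact K\"ahler Poisson {\em manifold} always
splits off after a finite cover \cite{DPPT}.
\end{remark}

\subsection{Euler-like vector fields.}

Let $U \subset S$ be any open subset. We treat two settings at once:
analytic germs along $U$, and algebraic formal completions along a
Zariski open $U$.

\begin{defn}
A vector field $e$ on the germ of $X$ along $U$ is {\em Euler-like} if
$e(f) - kf \in I_{k+1}$ for all $k \geq 0$ and all local sections $f$ of
$I_k$.
\end{defn}

In a chart, this says that $e - e_0$ has positive order.

\begin{lemma}\label{exist}
If $U$ is Stein, respectively affine, an Euler-like field exists.
\end{lemma}

\begin{proof}
Euler-like fields exist in every chart, and they form a torsor under the
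coherent sheaf of vector fields of positive order. A Stein subset $U$ has
a Stein neighborhood in $X$ by \cite{Si}, and the formal completion along
an affine $U$ is affine. In both cases the torsor is trivial.
\end{proof}

\begin{lemma}\label{lin}
For every Euler-like field $e$ there is a unique isomorphism from the
germ of $N$ to the germ of $X$ along $U$ which induces the identity on
$\gr\calo_X$ and carries $e_0$ to $e$.
\end{lemma}

\begin{proof}
On $\calo_X/I_k$ we have $\prod_{0 \leq j<k}(e-j) = 0$, and the
eigensheaf with eigenvalue $j$ maps isomorphically onto $I_j/I_{j+1}$.
Since $e$ is a derivation, this splitting is multiplicative. Passing to
the limit in $k$ proves the formal statement, and uniqueness in both
settings.

By uniqueness, it remains to construct the analytic isomorphism in a
chart near one point of $U$. Let $\delta_\lambda$ be the standard
$\gm$-action in the chart. As $e - e_0$ has positive order,
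$$
e_\lambda := \delta_\lambda^*e = e_0 + \lambda w_\lambda,
$$
where $w_\lambda$ has positive order and is holomorphic in $\lambda$,
including at $\lambda = 0$. We have
$$
\frac{d}{d\lambda}e_\lambda = \lambda^{-1}[e_0,e_\lambda]
= -[w_\lambda,e_\lambda].
$$
The time-dependent field $w_\lambda$ vanishes on $S$. So its flow
$\psi_\lambda$ exists for $0 \leq \lambda \leq 1$ near our point. This
flow is the identity on $\gr\calo_X$, and the last equation says that
$\psi_\lambda^*e_\lambda$ is constant. Hence $\psi_1^*e = e_0$.
\end{proof}

\begin{prop}\label{moser}
Suppose that there is an Euler-like field $e$ along $U$. Then $P|_U$ has
a connection, and for every connection $\nabla$ on $P|_U$ there is an
isomorphism $\psi$ as in Theorem~\ref{tube}. It is canonically determined
by $e$ and $\nabla$.
\end{prop}

\begin{proof}
By Lemma~\ref{lin} we may regard $\Omega$ as a form on the germ of $N$.
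Its expansion $\Omega = \Omega_S + \Omega_l + \cdots$ is now defined
along all of $U$. The form $\iota_{e_0}\Omega_l/l$ has weight $l$ and
restricts to $\theta$ on the fibers, so it defines a connection.

Given any $\nabla$, put
$$
\beta = \sum_{k \geq l}\frac1k\,\iota_{e_0}\Omega_k - \theta_\nabla.
$$
In the analytic setting the sum converges, since it equals
$\int_0^1\delta_\lambda^*(\iota_{e_0}\Omega)\,d\lambda/\lambda$. Cartan's
formula gives $d\beta = \Omega - \Omega_\nabla$. The form $\beta$ has
order $\geq l$, and $\beta_l$ vanishes on the fibers. So the forms
$\omega_t = \Omega_\nabla + t\,d\beta$ are admissible, and by
Lemma~\ref{adm} they are non-degenerate near $U$ for $0 \leq t \leq 1$.

Define $v_t$ by $\iota_{v_t}\omega_t = -\beta$. Explicitly,
$$
v_t(f)\,\omega_t^{m+n} = -(m+n)\,df \wedge \beta \wedge \omega_t^{m+n-1},
$$
which shows that $v_t$ is a derivation at the singular points as well.
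By Lemma~\ref{ord} with $k = l$, it has positive order. In the analytic
setting, $v_t$ thus vanishes on $U$, and its flow $\psi_t$ exists near
$U$ for $0 \leq t \leq 1$. In the formal setting, $v_t$ raises the
filtration and is polynomial in $t$ modulo each $I_k$, so the flow is
given by a convergent series of iterated integrals. In both cases
$$
\frac{d}{dt}\psi_t^*\omega_t = \psi_t^*(d\iota_{v_t}\omega_t + d\beta) = 0,
$$
so that $\psi_1^*\Omega = \Omega_\nabla$.
\end{proof}

\subsection{Proofs.}

\begin{proof}[Proof of Theorem~\ref{tube}]
Combine Lemma~\ref{exist} and Proposition~\ref{moser}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{oka}]
If $P|_U$ is trivial, take the trivial connection; then
$\Omega_\nabla = \Omega_S + \sigma$. Conversely, suppose that the germ is
a Poisson product. The ideals $I_k$ are preserved by all vector fields,
in particular by those coming from $U$. So they are pulled back from the
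slice. Then $\gr\calo_X$ is a constant family of graded Poisson algebras,
and $P|_U$ is trivial. The last claim is Grauert's Oka principle
\cite{G1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Let a superscript $c$ denote the complex conjugate object. The
real-analytic space $X$ is the fixed locus of the natural antiholomorphic
involution $\tau$ on the symplectic variety
$(X \times X^c,\Omega + \Omega^c)$. Along the leaf $S \times S^c$, use the
product charts and the product filtration; its cone bundle is
$N \times N^c$. The cone $C \times C^c$ has no derivations of negative
weight. Once the filtration is given, this is the only property of the
grading used in Lemmas~\ref{adm}, \ref{ord}, \ref{exist}, \ref{lin} and in
the construction of $\psi$ in Proposition~\ref{moser}.

By \cite{G2}, the fixed locus $S \subset S \times S^c$ has a basis of
Stein neighborhoods $U$. Intersecting with $\tau(U)$, we may take them
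$\tau$-invariant. Real-analytic connections on $P$ are the same as germs
along $S$ of $\tau$-invariant holomorphic connections on $P \times P^c$,
and these exist by averaging. Averaging also gives a $\tau$-invariant
Euler-like field along $U$. The isomorphism of Proposition~\ref{moser} is
canonical, so it commutes with $\tau$. Its restriction to the fixed loci
is the required map.
\end{proof}

\section{Global product decomposition.}\label{glob}

From now on $X$ is projective, of dimension $2d$. In this Section we
prove that conditions (i) and (ii) of Theorem~\ref{proj} are equivalent.
We may assume that $m > 0$.

\begin{lemma}\label{metric}
There is a hyperk\"ahler metric $(g,I,J,K)$ on $X_\reg$ whose holomorphic
symplectic form is $\Omega$ and whose K\"ahler form $\kappa$ has bounded
plurisubharmonic local potentials on $X$. There is also a Galois
quasi-\'etale cover
$$
q:X' = A \times X_1 \times \dots \times X_p \to X
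$$
on which $g$ is the product of a flat metric on an abelian variety $A$
and of metrics with restricted holonomy $Sp(\frac12\dim X_i)$.
\end{lemma}

\begin{proof}
The variety $X$ has canonical singularities and trivial canonical class.
Let $g_0$ be the singular Ricci-flat metric in an ample class; it has
bounded local potentials \cite{EGZ}. By the Bochner principle and the
decomposition theorem \cite{GGK,HP}, the form $\Omega$ is parallel, and
on some quasi-\'etale cover $A \times \prod X_i$ the metric $g_0$ is the
product of a flat metric and of singular Ricci-flat metrics with
restricted holonomy $SU$ or $Sp$. Since $\Omega$ is non-degenerate, only
$Sp$ occurs.

To make the cover Galois, let
$\pi^0 \times \dots \times \pi^p \subset \pi_1(X_\reg)$ be the
corresponding subgroup, and let $Q$ be the intersection of its
conjugates. Deck transformations of the cover defined by $Q$ are
isometries, so they permute its $p+1$ parallel foliations. The group
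$Q \cap \pi^i$ is the image of the fundamental group of a general leaf of
the $i$-th foliation. Hence $\prod(Q \cap \pi^i)$ is a normal subgroup of
finite index in $\pi_1(X_\reg)$. It defines a Galois cover of the required
form.

Write $\operatorname{Re}\Omega = g_0(J_0\cdot,\cdot)$, and set
$B = (-J_0^2)^{1/2}$, $g = g_0(B\cdot,\cdot)$, $J = B^{-1}J_0$. These
tensors are parallel and give a hyperk\"ahler structure. The self-adjoint
operator $B$ commutes with the holonomy, so it is constant on $A$ and
scalar on each $X_i$. Thus $q^*\kappa$ has bounded local potentials.
Averaging them over the Galois group gives potentials on $X$.
\end{proof}

Using a partition of unity, write $\kappa = \eta + i\partial\bar\partial u$,
where $u$ is bounded and $\eta$ has smooth local potentials. Let
$f:M \to X$ be a map from a connected projective manifold whose image
meets $X_\reg$. Powers of a closed positive current with bounded
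potentials represent the powers of its class and put no mass on proper
subvarieties \cite{BT}. Hence for any closed smooth form $\gamma$ on $M$
of complementary degree,
\begin{equation}\label{bt}
\int_M f^*\eta^k \wedge \gamma
= \int_{f^{-1}(X_\reg)}f^*\kappa^k \wedge \gamma.
\end{equation}

We need some linear algebra. Put $c_m = (2m)!/(4^m m!^2)$. On a complex
subspace $F$ of dimension $2m$ in a tangent space of $X_\reg$, we have the
{\em Wirtinger inequality}
\begin{equation}\label{wirt}
\kappa^{2m} \geq c_m\,\Omega^m \wedge \ol\Omega^m,
\end{equation}
with equality if and only if $JF = F$. Indeed, in suitable unitary
coordinates $\Omega|_F = \sum\lambda_j\,dz_{2j-1} \wedge dz_{2j}$, where
$\lambda_j \in [0,1]$ are the singular values of $J$ followed by the
orthogonal projection to $F$. The ratio of the right side to the left
side is $\prod\lambda_j^2$.

Next, let $\alpha = \sum dz_a \wedge \epsilon_a$ be a $(1,1)$-form on a
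holomorphic Poisson manifold, where the $\epsilon_a$ have type $(0,1)$.
Define a $(0,2)$-form
$$
\Pi(\alpha) = c\sum_{a,b}\Theta(dz_a,dz_b)\,\epsilon_a \wedge \epsilon_b.
$$
The universal constant $c$ is chosen so that $\Pi(\kappa) = \ol\Omega$ in
the hyperk\"ahler case. On any symplectic manifold of dimension $2k$,
\begin{equation}\label{pf}
\alpha^{2k} = c_k\,\Omega^k \wedge \Pi(\alpha)^k, \qquad
\Omega^k \wedge \Pi(\alpha) = b_k\,\Omega^{k-1} \wedge \alpha^2,
\end{equation}
where $b_k$ depends only on $k$. Both identities are immediate for the
flat K\"ahler form in Darboux coordinates. The general case follows by
the linear substitution of $\epsilon_a$ for $\frac i2d\bar z_a$.

Locally $X$ is embedded in a space with coordinates $z_a$, and
$\eta = \sum dz_a \wedge \bar\partial\phi_a$ for smooth functions
$\phi_a$ on this space. Then
\begin{equation}\label{pi}
\Pi(\eta) = c\sum_{a,b}\{z_a,z_b\}\,\bar\partial\phi_a \wedge \bar\partial\phi_b.
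\end{equation}
The brackets $\{z_a,z_b\}$ are holomorphic at singular points too. So
$\Pi(\eta)$ is locally the restriction of a smooth $\bar\partial$-closed
form, and it can be pulled back along any holomorphic map to $X$.

\begin{lemma}\label{class}
On the resolution $\wt X$, the forms $\Pi(\eta)$ and $\ol\Omega$ have the
same class in $H^{0,2}(\wt X)$.
\end{lemma}

\begin{proof}
By rationality of the singularities and Grauert--Riemenschneider
vanishing, the map $\Omega^d:\calo_{\wt X} \to K_{\wt X}$ induces an
isomorphism on cohomology. By Serre duality, it therefore suffices to
pair both classes with $\Omega^d \wedge \ol\beta$, where $\beta$ is a
holomorphic $(2d-2)$-form. By \eqref{pf} and \eqref{bt},
\begin{align*}
\int_{\wt X}\Omega^d \wedge \Pi(\eta) \wedge \ol\beta
&= b_d\int_{\wt X}\Omega^{d-1} \wedge \eta^2 \wedge \ol\beta\\
&= b_d\int_{X_\reg}\Omega^{d-1} \wedge \kappa^2 \wedge \ol\beta
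= \int_{\wt X}\Omega^d \wedge \ol\Omega \wedge \ol\beta. \qedhere
\end{align*}
\end{proof}

\begin{prop}\label{quat}
Let $f_t:M \to X$ be a connected algebraic family of maps from a
connected projective manifold of dimension $2m$, with $f_0(M) = \ol S$.
Then wherever $f_t$ is an immersion into $X_\reg$, the image of its
differential is $J$-invariant.
\end{prop}

\begin{proof}
Let $a$ be as in Theorem~\ref{kal}(iii). The number
$$
D = \int_M f_t^*\eta^{2m} - c_m\int_M f_t^*(a^m\ol a^m)
$$
does not depend on $t$. To compute it at $t = 0$, we may replace $M$ with
a generically finite smooth cover and assume that $f_0$ lifts to $\wt X$.
Then $f_0^*a$ is represented by the pullback of $\Omega$, which is also
the pullback of $\Omega_S$. Since $S$ is a Poisson subvariety, \eqref{pi}
shows that $\Pi(\eta)|_S$ equals $\Pi(\eta|_S)$ computed on $S$. By
\eqref{pf} on $S$, Lemma~\ref{class} and Stokes' formula,
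$$
\int_M\eta^{2m} = c_m\int_M\Omega^m \wedge \Pi(\eta)^m
= c_m\int_M\Omega^m \wedge \ol\Omega^m.
$$
Thus $D = 0$.

If $f_t(M)$ meets $X_\reg$, then $f_t$ lifts to $\wt X$ after a birational
modification of $M$. By \eqref{bt}, $D$ is the integral over
$f_t^{-1}(X_\reg)$ of
$f_t^*(\kappa^{2m} - c_m\Omega^m \wedge \ol\Omega^m)$. By \eqref{wirt}
this form is non-negative. So it vanishes identically, and we are in the
case of equality.
\end{proof}

\begin{lemma}\label{family}
Assume condition {\rm(i)} of Theorem~\ref{proj}, with $S'$ connected. Let
$\nu:V \to X$ be the normalization of $\ol S$ in $S'$. Then there is an
irreducible subvariety $T \subset \Hom(V,X)$ containing $\nu$ such that
the evaluation map $V \times T \to X$ is dominant.
\end{lemma}

\begin{proof}
Let $R^{(k)} = R/R_{\geq k}$. We have compatible maps
$S' \times \Spec R^{(k)} \to X$, and we may assume that they reduce to
$\nu$. All leaves have even dimension, so $V \setminus S'$ has codimension
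$\geq 2$. For an affine open $W \subset X$, our map is therefore a
homomorphism
$$
\calo(W) \to \calo(\nu^{-1}W \cap S') \otimes R^{(k)}
= \calo(\nu^{-1}W) \otimes R^{(k)}.
$$
Hence it extends to $V \times \Spec R^{(k)}$. In the limit we obtain a map
$\Spec\wh R \to \Hom(V,X)$. Since $\wh R$ is a domain, it factors through
the reduced closure $T$ of its image, which is irreducible. A local
function at $x \in S$ which vanishes on the image of $V \times T$
vanishes on $\wh X_x$, so it is zero.
\end{proof}

\begin{proof}[Proof of {\rm(i)} $\Leftrightarrow$ {\rm(ii)} in Theorem~\ref{proj}]
Assume (ii). The preimage $S'$ of $S$ in $Y \times \{z\}$ is finite and
\'etale over $S$, and $\wh X_{S'} = S' \times \wh Z_z$. Here $\wh Z_z$ is
cut out in $\wh X_x \cong \wh\A^{2m} \times \wh C$ by functions which
restrict to coordinates on $S$. So it projects isomorphically onto
$\wh C$, and (i) holds.

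Now assume (i), and let $\varphi_t:V \to X$, $t \in T$, be the family of
Lemma~\ref{family}.

\smallskip\noindent
{\em Step 1: a general $\varphi_t(V)$ is the image of a factor.}
Take a general point $(y,t) \in V \times T$. Then $\varphi_t$ is an
immersion into $X_\reg$ at $y$, and there is a germ of a submanifold
$T_1 \subset T$ at $t$ such that $V \times T_1 \to X$ is a local
biholomorphism at $(y,t)$. The tangent spaces to $V$ thus define a
holomorphic subbundle $F$ of the tangent bundle on a small open subset of
$X_\reg$.

By Proposition~\ref{quat}, applied to a resolution of $V$, the bundle $F$
is $J$-invariant. Hence its $g$-orthogonal complement equals its
$\Omega$-orthogonal complement, which is holomorphic. An orthogonal
holomorphic splitting is preserved by the Chern connection, so $F$ is
parallel.

Lift $F$ to an open subset of $X'$. The metric is real-analytic, so its
local holonomy is the whole restricted holonomy
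$\prod Sp(\frac12\dim X_i)$. Therefore $F$ is the sum of a constant
subbundle $F_0 \subset T_A$ and of the bundles $T_{X_i}$ for $i$ in some
set $\Lambda$. The leaves of $F$ are open pieces of algebraic varieties,
so $F_0$ is tangent to an abelian subvariety $A_0 \subset A$. We conclude
that $\varphi_t(V)$ is the image under $q$ of a fiber $X'_b$ of the
projection
$$
X' \to (A/A_0) \times \prod_{i \notin \Lambda}X_i.
$$

\smallskip\noindent
{\em Step 2: the same holds for $\ol S$.}
For fixed $(A_0,\Lambda)$, the condition $\varphi_t(V) \subset q(X'_b)$ is
Zariski closed in $(t,b)$. As $b$ ranges over a projective variety, the
set of $t$ for which such a $b$ exists is closed. There are countably
many pairs $(A_0,\Lambda)$, so by Step 1 one of these sets is all of $T$.
Taking $\varphi_t = \nu$ and comparing dimensions, we get
$\ol S = q(X'_b)$ for some $b$. After a change of origin in $A$, we can
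write $X'_b = Y \times \{\text{point}\}$, where
$Y = A_0 \times \prod_{i \in \Lambda}X_i$.

\smallskip\noindent
{\em Step 3: construction of $Z$.}
The map $q$ is \'etale over $X_\reg$. So over a small analytic chart at a
point of $S$, it is the product of the identity of $S$ and a cover of the
germ of $C$. Hence all points of $X'_b \cap q^{-1}(S)$ have the same
stabilizer $H$ in the Galois group, and $X'/H \to X$ is \'etale at their
images.

The group $H$ permutes the parallel foliations of $X'$ and fixes $X'_b$
pointwise. So it acts trivially on $X_i$ for $i \in \Lambda$, it acts on
$\prod_{i \notin \Lambda}X_i$, and it acts on $A$ by group automorphisms
which fix $A_0$. Choose an $H$-stable abelian subvariety $A_1$ such that
$A_0 \times A_1 \to A$ is an isogeny, and put
$$
Z = \Big(A_1 \times \prod_{i \notin \Lambda}X_i\Big)\Big/H.
$$
Let $z \in Z$ be given by $0 \in A_1$ and by $b$. The natural map
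$Y \times Z \to X$ is quasi-\'etale, and it is \'etale at the points of
$Y \times \{z\}$ over $S$.

It remains to see that the pullback of $\Omega$ is a sum of forms on $Y$
and on $Z$. Since $\Omega$ is parallel, the only possible mixed term is a
constant pairing between $A_0$ and $A_1$. A non-zero $H$-invariant vector
field on $A_1$ would give a vector field on $Y \times Z$ not tangent to
$Y \times \{z\}$, contrary to Theorem~\ref{kal}(i). So there is none, and
the mixed term vanishes by $H$-invariance.
\end{proof}

\section{Group actions and retractions.}\label{ret}

It remains to treat conditions (iii) and (iv) of Theorem~\ref{proj}. We
use the following theorem of S. Lu and B. Taji \cite{LT}. Let $E$ be a
reflexive sheaf on a projective klt variety of dimension $k$, slope
semistable for an ample class $L$, such that $c_1(E) \cdot L^{k-1}$ and
the orbifold Chern number $\operatorname{ch}_2(E) \cdot L^{k-2}$ vanish.
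Then $E$ becomes a flat vector bundle on a quasi-\'etale cover.

\begin{lemma}\label{flat}
Let $V$ be a projective symplectic variety, and let $V^o \subset V_\reg$
be a simply connected open subset whose complement in $V$ has codimension
$\geq 2$. Then every algebraic vector bundle with a connection on $V^o$ is
isomorphic to $(\calo^{\oplus j},d)$. The connection is not assumed to be
flat.
\end{lemma}

\begin{proof}
Extend the bundle to a reflexive sheaf $E$ on $V$, and fix an ample class.
A sheaf with a connection on $V^o$ has degree $0$, as one sees on a
general complete intersection curve. The cotangent sheaf of $V$ is
semistable of slope $0$ \cite{GKP}. So if $E_1 \subset E$ is the maximal
destabilizing subsheaf, the linear map
$E_1 \to (E/E_1) \otimes \Omega^1$ induced by the connection vanishes for
reasons of slope. Thus $E_1$ has a connection and degree $0$, and $E$ is
semistable.

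In codimension $2$ the variety $V$ has quotient singularities. On the
local smooth covers, the connection extends to the reflexive pullback of
$E$, which is therefore locally free. On a general complete intersection
surface we obtain an orbifold bundle with a holomorphic connection. Its
curvature has type $(2,0)$, so its $\operatorname{ch}_2$ vanishes.

By \cite{LT} and simple connectedness, $E$ is trivial. The entries of the
connection matrix are $1$-forms on $V^o$. They extend to a resolution of
$V$ by \cite{GKKP}. This resolution is simply connected, so they vanish.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{proj}]
Assume (i). By Lemma~\ref{cone}(iii), the Euler field of $\wh C$ is an
Euler-like field on $\wh X_{S'}$. Its average over the sheets of the cover
is an Euler-like field on $\wh X_S$. Proposition~\ref{moser} now gives
(iii). The projection $N \to S$ shows that (iii) implies (iv).

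Finally, assume that $\pi_1(S)$ is finite, and let $r:\wh X_S \to S$ be a
retraction. For local \'etale coordinates $s_i$ on $S$, the matrix
$\{r^*s_i,r^*s_j\}$ is invertible. So each local vector field on $S$ has a
unique lift to $\wh X_S$ in the span of the fields $H_{r^*s_i}$, and this
span does not depend on the coordinates. The lifts preserve $I_1$. Hence
$\mathcal B_k = \calo_X/I_1^k$, regarded through $r$ as a coherent sheaf of
$\calo_S$-algebras, has a connection which acts by derivations. In
particular, it is locally free.

Let $S' \to S$ be the universal cover, and let $V$ be the normalization of
$\ol S$ in $S'$. It is a quasi-\'etale cover of the normalization of
$\ol S$, hence a projective symplectic variety, and $V \setminus S'$ has
codimension $\geq 2$. By Lemma~\ref{flat}, the pullback of $\mathcal B_k$
to $S'$ is $\calo_{S'} \otimes B_k$, where $B_k$ is the algebra of flat
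sections. These isomorphisms are compatible as $k$ varies. So $\wh X_{S'}$
is the product of $S'$ and a fiber of $r$. In any chart this fiber
projects isomorphically onto $\wh C$, which proves (i).
\end{proof}

\begin{thebibliography}{DPPT}

\bibitem[A]{A} M. Artin, {\em Algebraic approximation of structures over
complete local rings}, Publ. Math. IH\'ES {\bf 36} (1969).

\bibitem[B]{B} A. Beauville, {\em Symplectic singularities}, Invent. Math.
{\bf 139} (2000).

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, {\em A new capacity for
plurisubharmonic functions}, Acta Math. {\bf 149} (1982).

\bibitem[BLM]{BLM} H. Bursztyn, H. Lima and E. Meinrenken, {\em Splitting
theorems for Poisson and related structures}, J. Reine Angew. Math.
{\bf 754} (2019).

\bibitem[DPPT]{DPPT} S. Druel, J. V. Pereira, B. Pym and F. Touzet, {\em A
global Weinstein splitting theorem for holomorphic Poisson manifolds},
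Geom. Topol. {\bf 26} (2022).

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, {\em Singular
K\"ahler--Einstein metrics}, J. Amer. Math. Soc. {\bf 22} (2009).

\bibitem[G1]{G1} H. Grauert, {\em Analytische Faserungen \"uber
holomorph-vollst\"andigen R\"aumen}, Math. Ann. {\bf 135} (1958).

\bibitem[G2]{G2} H. Grauert, {\em On Levi's problem and the imbedding of
real-analytic manifolds}, Ann. of Math. {\bf 68} (1958).

\bibitem[GGK]{GGK} D. Greb, H. Guenancia and S. Kebekus, {\em Klt varieties
with trivial canonical class: holonomy, differential forms, and
fundamental groups}, Geom. Topol. {\bf 23} (2019).

\bibitem[GKKP]{GKKP} D. Greb, S. Kebekus, S. Kov\'acs and T. Peternell,
{\em Differential forms on log canonical spaces}, Publ. Math. IH\'ES
{\bf 114} (2011).

\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, {\em Singular
spaces with trivial canonical class}, Adv. Stud. Pure Math. {\bf 70}
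(2016).

\bibitem[HP]{HP} A. H\"oring and T. Peternell, {\em Algebraic integrability
of foliations with numerically trivial canonical bundle}, Invent. Math.
{\bf 216} (2019).

\bibitem[JM]{JM} M. Jonsson and M. Musta\c t\u a, {\em Valuations and
asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier
{\bf 62} (2012).

\bibitem[K]{K} D. Kaledin, {\em Symplectic singularities from the Poisson
point of view}, J. Reine Angew. Math. {\bf 600} (2006); math/0310186.

\bibitem[LX]{LX} C. Li and C. Xu, {\em Stability of valuations: higher
rational rank}, Peking Math. J. {\bf 1} (2018).

\bibitem[LM]{LM} Y. Loizides and E. Meinrenken, {\em Differential geometry
of weightings}, Adv. Math. {\bf 424} (2023).

\bibitem[LT]{LT} S. Lu and B. Taji, {\em A characterization of finite
quotients of abelian varieties}, Int. Math. Res. Not. (2018).

\bibitem[N1]{N1} Y. Namikawa, {\em Extension of 2-forms and symplectic
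varieties}, J. Reine Angew. Math. {\bf 539} (2001).

\bibitem[N2]{N2} Y. Namikawa, {\em Equivalence of symplectic
singularities}, Kyoto J. Math. {\bf 53} (2013).

\bibitem[NO]{NO} Y. Namikawa and Y. Odaka, {\em Canonical torus action on
symplectic singularities}, arXiv:2503.15791.

\bibitem[O]{O} Y. Odaka, {\em Symplectic singularity as hyperK\"ahler
cone}, arXiv:2610.35510.

\bibitem[Si]{Si} Y.-T. Siu, {\em Every Stein subvariety admits a Stein
neighborhood}, Invent. Math. {\bf 38} (1976).

\bibitem[SL]{SL} R. Sjamaar and E. Lerman, {\em Stratified symplectic
spaces and reduction}, Ann. of Math. {\bf 134} (1991).

\bibitem[St]{St} S. Sternberg, {\em Minimal coupling and the symplectic
mechanics of a classical particle in the presence of a Yang--Mills field},
Proc. Nat. Acad. Sci. USA {\bf 74} (1977).

\bibitem[V1]{V1} M. Verbitsky, {\em Tri-analytic subvarieties of
hyperkaehler manifolds}, Geom. Funct. Anal. {\bf 5} (1995).

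\bibitem[V2]{V2} M. Verbitsky, {\em Deformations of trianalytic
subvarieties of hyperk\"ahler manifolds}, Selecta Math. {\bf 4} (1998).

\bibitem[Vo]{Vo} Yu. Vorobjev, {\em Coupling tensors and Poisson geometry
near a single symplectic leaf}, Banach Center Publ. {\bf 54} (2001).

\bibitem[XZ1]{XZ1} C. Xu and Z. Zhuang, {\em Uniqueness of the minimizer of
the normalized volume function}, Camb. J. Math. {\bf 9} (2021).

\bibitem[XZ2]{XZ} C. Xu and Z. Zhuang, {\em Stable degeneration,
non-degenerate forms, and Kaledin's conjecture}, with an appendix by
H. Guenancia, arXiv:2606.02401.

\end{thebibliography}

\end{document}
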